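# Heat bridge rectifiers of optimal size using coherent tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A full-wave heat rectifier should hold one output at the higher and another at the lower of two input temperatures, whichever input is hotter. We determine how well a $d$-level circuit obeying a local master equation can do this. We construct a circuit with no drive and no auxiliary bath whose outputs are exponentially close in $d$ to the ideal thermal states, uniformly over a window of input temperatures. Above an exponentially small bias, this accuracy is retained under any load up to a rated strength. We also prove that no time-independent circuit of this kind does better than exponentially, even with auxiliary baths. An error $\varepsilon$ therefore takes $\Theta(\log(1/\varepsilon))$ levels. Circuits governed by rate equations need $1/\varepsilon$ levels up to a logarithmic factor, so coherence makes a heat rectifier exponentially smaller.

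## I. Introduction

All information processing produces heat, and circuits that route heat as electronics routes charge could put it to use [1]. In a quantum version of such a circuit every level must be built and controlled. It is therefore natural to ask how small a circuit can be for a required accuracy.

Many quantum heat components are now known. Proposals include diodes [2–4] and transistors [5], and valves and diodes have been demonstrated in superconducting circuits [6,7]. More recent work has added circuit laws [8], autonomous logic elements [9], and driven diodes that block one bias direction exactly at a tuned operating point [10].

A basic composite circuit is the bridge rectifier, which turns a temperature bias of either sign into a bias of fixed sign. It has been modeled for macroscopic energy harvesting [11], and Poulsen and Zinner [12] proposed a quantum version made of four qutrit diodes [4]. Their bridge is the closest earlier work. It was studied numerically at one large bias and without a load. Each diode uses a periodically modulated coupling, and the cold output relies on added decoherence. Accuracy over a whole range of biases is harder to obtain, because the ideal output $\max(T_L,T_R)$ has a corner at zero bias while the steady state of a finite circuit is smooth. To our knowledge, neither a uniform error bound nor a limit on the attainable error has been given for a quantum heat bridge.

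Here, we give both, and they fix the required number of levels up to a constant factor. In our circuit a qutrit senses the bias without conducting heat, and it raises or lowers four tunneling barriers between the baths and the outputs. The design borrows rectification by temperature-dependent level shifts [13,14], tunneling through a chain of virtual states [15], and the geometric spacing used by Newman to approximate $|x|$ [16]. The general lower bound adapts an inequality from Ref. [16]. The bound for rate equations starts from the positivity that limits the sensitivity of kinetic schemes [17].

## II. Results

Each circuit consists of a core of Hilbert space dimension $d$ and two outputs, M1 and M2. The outputs are harmonic oscillators truncated to $\ell\ge2$ levels, with lowering operators $a_1$ and $a_2$. Reference [12] uses $\ell=8$. With $\hbar=k_B=1$, the Hamiltonian is

$$H=\omega N+H_{\rm Circuit},\qquad [N,H_{\rm Circuit}]=0, \tag{1}$$

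where $N$ counts the excitations in the core and the outputs. In the frame rotating with $\omega N$, the baths $\alpha=L,R$ act through

$$\frac{d\rho}{dt}=\mathcal L[\rho]=-i[H_{\rm Circuit},\rho]+\mathcal D_L[\rho]+\mathcal D_R[\rho], \tag{2}$$

$$\mathcal D_\alpha=\sum_j\Big((n_\alpha+1)\mathcal M[A_{\alpha j}]+n_\alpha\mathcal M[A_{\alpha j}^\dagger]\Big). \tag{3}$$

Here $\mathcal M[A]\rho=A\rho A^\dagger-\{A^\dagger A,\rho\}/2$ and $n_\alpha=(e^{\omega/T_\alpha}-1)^{-1}$. Each $A_{\alpha j}$ lowers $N$ by one and describes an independent channel to bath $\alpha$. Neither these operators nor $H_{\rm Circuit}$ depend on time or temperature. We call such a circuit *passive*.

Equation (2) is the local master equation, with the Lamb shifts of the baths dropped as in Ref. [12]. It applies when $H_{\rm Circuit}$ and the rates are small. Scaling them by a common factor does not change the steady state $\rho_{\rm ss}$, so we measure them in an arbitrarily small unit. The excitation current from bath $\alpha$ is $\mathcal J_\alpha={\rm tr}(N\mathcal D_\alpha[\rho_{\rm ss}])$. The heat current is $\omega\mathcal J_\alpha$, which is the thermodynamically consistent definition for this equation [18].

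We fix $\ell$ and a window $W=[n_{\min},n_{\max}]$ with $0<n_{\min}<n_{\max}$. The symbols $c$ and $C$ denote positive constants that depend only on $W$ and $\ell$ and may change from line to line. For operators, $\|\cdot\|$ is the trace norm, and for superoperators it is the norm induced by the trace norm.

Let $q_\alpha=e^{-\omega/T_\alpha}$, and let $\tau(q)\propto q^{a^\dagger a}$ be the thermal state of one output. An ideal rectifier produces

$$\tau_*=\tau(q_{\rm hot})\otimes\tau(q_{\rm cold}),$$

where "hot" and "cold" refer to the hotter and the colder bath. We require a unique steady state throughout the window, and define the error as

$$\varepsilon=\max_{n_L,n_R\in W}\|\mu_{\rm ss}-\tau_*\|, \tag{4}$$

where $\mu_{\rm ss}$ is the reduced steady state of the outputs.

A *load* is any Lindblad generator $\mathcal L_{\rm load}$ that acts on the outputs alone and is added to Eq. (2). It removes excitations from output $i$ at the rate $I_i=-{\rm tr}(a_i^\dagger a_i\mathcal L_{\rm load}[\mu_{\rm ss}])$.

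**Theorem 1.** For every integer $m\ge1$ there are a passive circuit with $d=39m$ and a rate $g>0$ with the following properties.

(a) Without a load, $\varepsilon\le C2^{-m}$.

(b) Let $n_L,n_R\in W$ with $|n_L-n_R|\ge C2^{-m}$. For every load with $\|\mathcal L_{\rm load}\|\le g$, the steady state is unique and

$$\|\mu_{\rm ss}-\tau_*\|\le C2^{-m},\qquad |\mathcal J_{\rm hot}-I_1|+|\mathcal J_{\rm cold}-I_2|\le C2^{-m}g. \tag{5}$$

(c) All rates and all matrix elements of $H_{\rm Circuit}$ are at most $2^{Cm}g$ in magnitude.

The converse holds for a larger class, which allows auxiliary baths, dephasing, and constant pumps.

**Theorem 2.** Suppose the core and the outputs evolve under any time-independent Lindblad generator that is affine in $n_L$ and $n_R$. Then $\varepsilon\ge c\,e^{-\pi\ell^2d}$.

We speak of a *rate-equation circuit* when the steady state is diagonal in a fixed basis and its populations are the unique stationary solution of a Pauli master equation. Each transition rate is a nonnegative linear combination of $1$, $n_L$, and $n_R$.

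**Theorem 3.** Every rate-equation circuit has $\varepsilon\ge c/[d\ln(d+1)]$. For every odd $d\ge3$, there is a passive rate-equation circuit with $\varepsilon\le C/d$.

### A. Tunneling valve

The core in Theorem 1 is the tensor product of a sensor and a valve.

The sensor is a qutrit with a ground state $|e_0\rangle$ and two singly excited states $|e_L\rangle$ and $|e_R\rangle$. Bath $\alpha$ couples to it through $\sqrt\Lambda\,|e_0\rangle\langle e_\alpha|$, so its populations are proportional to $1$, $q_L$, and $q_R$. The operator $X=|e_L\rangle\langle e_L|-|e_R\rangle\langle e_R|$ has the mean value

$$\xi=\frac{q_L-q_R}{1+q_L+q_R},\qquad c|n_L-n_R|\le|\xi|<\tfrac12. \tag{6}$$

The valve has $m$ unexcited states $|k\rangle$, with energies $E_k=2^{2-k}$ for $k=1,\dots,m$. It also has four arms $\nu=(\alpha,i)$, one for each pair of a bath and an output. Each arm contains $m$ resonant states $|r_k\rangle$ and $w=2m$ barrier states $|b_j\rangle$, all singly excited. The valve thus has $13m$ levels, and $d=39m$.

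Within one arm, define

$$h(y)=\sum_{k=1}^m\Big[E_k|r_k\rangle\langle r_k|+v\big(|r_k\rangle\langle b_1|+{\rm h.c.}\big)\Big]+yZ, \tag{7}$$

$$Z=11\sum_{j=1}^{w}|b_j\rangle\langle b_j|+\sum_{j=1}^{w-1}\big(|b_j\rangle\langle b_{j+1}|+{\rm h.c.}\big).$$

Set $\sigma_\nu=+1$ for the arms $(L,1)$ and $(R,2)$, and $\sigma_\nu=-1$ for the other two. The circuit Hamiltonian is

$$H_{\rm Circuit}=\sum_kE_k|k\rangle\langle k|+\sum_\nu h_\nu(\sigma_\nu X)+\eta\sum_\nu V_\nu, \tag{8}$$

$$V_\nu=B_\nu a_i^\dagger+B_\nu^\dagger a_i,\qquad B_\nu=\sum_kE_k|k\rangle\langle b_w|_\nu .$$

Bath $\alpha$ couples to the valve through the channels $\sqrt\gamma\,|k\rangle\langle s|$, for every $k$ and every basis state $|s\rangle$ of the arms $(\alpha,1)$ and $(\alpha,2)$. The parameters are

$$v=2^{-C_1m},\qquad \gamma=v^{3/2}/m,\qquad \eta=2^{-C_2m},\qquad \Lambda=2^{C_3m}, \tag{9}$$

where the constants $C_1,C_2,C_3$ are taken sufficiently large, in this order.

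The sensor is so fast that the valve sees $\xi$ in place of $X$. For $\eta=0$ the valve then relaxes to

$$\rho_V=p\Big(\Pi_0+\sum_\nu q_\alpha\Pi_\nu\Big),\qquad p=\frac1{m(1+6q_L+6q_R)}, \tag{10}$$

where $\Pi_0$ projects on the unexcited states and $\Pi_\nu$ on arm $\nu$. The baths damp each coherence $|s\rangle\langle k|$ at half the sum of the escape rates of its two states. This rate is

$$\Gamma_\alpha=\theta_\alpha v^{3/2},\qquad \theta_\alpha=\tfrac12(1+n_\alpha+6n_L+6n_R).$$

Eliminating the core gives the outputs the generator $\eta^2\mathcal K$, with

$$\mathcal K=-i[H_{\rm LS},\,\cdot\,]+\sum_\nu\kappa_\nu\mathcal T_\nu+\eta^{-2}\mathcal L_{\rm load},\qquad \mathcal T_\nu=\mathcal M[a_i]+q_\alpha\mathcal M[a_i^\dagger]. \tag{11}$$

The shift $H_{\rm LS}$ is diagonal in the number basis, and

$$\kappa_\nu=2p\Gamma_\alpha\sum_kE_k^2\langle\psi_k|\psi_k\rangle,\qquad |\psi_k\rangle=[h(y)-E_k-i\Gamma_\alpha]^{-1}|b_w\rangle, \tag{12}$$

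with $y=\sigma_\nu\xi$. Appendix A derives these equations and bounds the error of the elimination. Each arm therefore connects one output to one bath, with a strength set by the bias.

This strength is dominated by tunneling from $|k\rangle$ through the barrier to $|r_k\rangle$. Write

$$\kappa_\nu=\frac{2p\sqrt v}{\theta_\alpha}\sum_kt_k,\qquad t_k=\Big(\frac{E_k\Gamma_\alpha}{v}\Big)^2\langle\psi_k|\psi_k\rangle\ge0 .$$

Appendix B shows that, for $-\tfrac12\le y\le0$ and for $2^{-k-1}\le y\le2^{-k}$,

$$|t_k-f_k|\le2^{Cm}\sqrt v,\qquad f_k=E_k^2\,\big|\langle b_1|(yZ-E_k)^{-1}|b_w\rangle\big|^2, \tag{13}$$

with $C$ independent of $C_1$.

The eigenvalues $z_j=11+2\cos[\pi j/(w+1)]$ of $Z$ lie between 9 and 13. Let $\Delta=\prod_jz_j$. We choose $C_1$ so that the error in Eq. (13) is at most $\Delta^{-2}$. Up to a sign, the corner element of the inverse of a tridiagonal matrix is the product of its superdiagonal entries divided by its determinant. Hence $f_k=0$ at $y=0$, and otherwise

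$$f_k=\frac{u^2}{\prod_j(z_j-u)^2},\qquad u=\frac{E_k}{y}. \tag{14}$$

For $y<0$ we have $u<0$. Since $|u|\le z_1+|u|$, every $k$ has $f_k\le z_1^2/\Delta^2\le169/\Delta^2$.

For $2^{-m-1}\le y\le\tfrac12$, some $k$ has $4\le u\le8$. Then $0<z_j-u\le9z_j/13$, and so $f_k\ge16(13/9)^{4m}/\Delta^2$. The remaining $t_k$ are nonnegative and can only increase the rate.

Define $\kappa_0=680\sqrt v/\Delta^2$, which is at least $2^{-Cm}$. Using $c/m\le p\le1/m$, $\tfrac12\le\theta_\alpha\le C$, and $(13/9)^4>4$, we obtain

$$\begin{aligned}\kappa_\nu&\le\kappa_0 &&\text{if }\sigma_\nu\xi\le0 &&\text{(closed arm)},\\ \kappa_\nu&\ge c\,4^m\kappa_0 &&\text{if }\sigma_\nu\xi\ge2^{-m-1} &&\text{(open arm)}.\end{aligned} \tag{15}$$

The operator norm of $h(y)$ is at most $Cm$, so Eq. (12) also gives $\kappa_\nu\ge2^{-Cm}$ at every bias.

The barrier provides the exponential contrast, and the energies $E_k$ cover an exponential range of biases. All $m$ energies share the same barrier, which is why the number of levels is linear in $m$.

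### B. Bridge rectifier

We now prove Theorem 1. Let $\mu_0$ be the steady state of $\mathcal K$. The inverse of a generator always means its inverse on traceless operators.

Without a load, the two arms attached to output $i$ add up to a single thermal dissipator with Boltzmann factor

$$\bar q_i=\frac{\kappa_{Li}q_L+\kappa_{Ri}q_R}{\kappa_{Li}+\kappa_{Ri}}. \tag{16}$$

Thus $\mu_0=\tau(\bar q_1)\otimes\tau(\bar q_2)$. Lemma 1 in Appendix A gives $\|\mathcal K^{-1}\|\le2^{Cm}$.

If $|\xi|\ge2^{-m-1}$, the arms $({\rm hot},1)$ and $({\rm cold},2)$ are open and the other two are closed. Then $\bar q_1$ and $\bar q_2$ are within $C4^{-m}$ of $q_{\rm hot}$ and $q_{\rm cold}$. If $|\xi|<2^{-m-1}$, then $|q_L-q_R|\le3\cdot2^{-m-1}$, and both $\bar q_i$ lie between $q_L$ and $q_R$. In either case, $\|\mu_0-\tau_*\|\le C2^{-m}$.

With a load, set

$$g=2^m\eta^2\kappa_0. \tag{17}$$

The hypothesis of part (b) implies $|\xi|\ge2^{-m-1}$. Split $\mathcal K=\mathcal K_{\rm on}+\mathcal K'$, where $\mathcal K_{\rm on}$ contains $H_{\rm LS}$ and the two open arms. Then $\mathcal K_{\rm on}[\tau_*]=0$. Lemma 1 and Eq. (15) give

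$$\|\mathcal K_{\rm on}^{-1}\|\le\frac{C}{4^m\kappa_0},\qquad \|\mathcal K'\|\le C2^m\kappa_0 .$$

When $m$ exceeds a constant, the product of these bounds is below $1/2$. Smaller $m$ can be ignored, since the hypothesis of part (b) is empty for them once $C$ is large. A Neumann series now gives $\|\mathcal K^{-1}\|\le C/(4^m\kappa_0)\le2^{Cm}$, and

$$\|\mu_0-\tau_*\|\le\|\mathcal K^{-1}\|\,\|\mathcal K'[\tau_*]\|\le C2^{-m}. \tag{18}$$

It remains to pass from $\mathcal K$ to the full circuit. Let

$$\mathcal J_\nu=-i\eta\,{\rm tr}\big(a_i^\dagger a_i[V_\nu,\rho_{\rm ss}]\big)$$

be the exact current from arm $\nu$ into its output. Using only the bound $\|\mathcal K^{-1}\|\le2^{Cm}$ found in both cases above, Appendix A shows that the full steady state is unique and satisfies

$$\|\mu_{\rm ss}-\mu_0\|\le2^{-m},\qquad |\mathcal J_\nu|\le C\eta^2\kappa_0\quad\text{for closed arms}. \tag{19}$$

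This proves part (a) and the first inequality in Eq. (5).

For the currents, consider $N_\alpha=|e_\alpha\rangle\langle e_\alpha|+\Pi_{\alpha1}+\Pi_{\alpha2}$. The jumps of bath $\alpha$ change $N_\alpha$ exactly as they change $N$. The only other terms that change $N_\alpha$ are the $V_{\alpha i}$, and these conserve $N_\alpha+a_i^\dagger a_i$. Stationarity of $N_\alpha$ and of $a_i^\dagger a_i$ therefore gives

$$\mathcal J_\alpha=\mathcal J_{\alpha1}+\mathcal J_{\alpha2},\qquad I_i=\mathcal J_{Li}+\mathcal J_{Ri}. \tag{20}$$

Both $\mathcal J_{\rm hot}-I_1$ and $\mathcal J_{\rm cold}-I_2$ involve closed arms only. By Eq. (19), they are at most $C\eta^2\kappa_0=C2^{-m}g$ in magnitude, which completes part (b). Part (c) follows from Eqs. (9) and (17). ∎

### C. Resistive load and single diode

Two loads illustrate the theorem. In both, $g'$ is a sufficiently small constant multiple of $g$, and $|n_L-n_R|\ge C2^{-m}$. We use the identity $\langle a^\dagger a\rangle=q\langle aa^\dagger\rangle$, valid in the state $\tau(q)$.

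A thermal resistor between the outputs is described by $\mathcal L_{\rm load}=g'(\mathcal M[a_1a_2^\dagger]+\mathcal M[a_1^\dagger a_2])$. Equation (5) gives

$$I_1=g'(q_{\rm hot}-q_{\rm cold})\langle a_1a_1^\dagger\rangle_{\tau_*}\langle a_2a_2^\dagger\rangle_{\tau_*}+O(2^{-m}g).$$

Heat thus passes from M1 to M2 for either sign of the input. Almost all the heat drawn from the hot bath goes through the load:

$$\frac{I_1}{\mathcal J_{\rm hot}}\ge1-\frac{C2^{-m}}{|n_L-n_R|}. \tag{21}$$

Connecting M1 to the right bath through the channel $\sqrt{g'}\,a_1$ instead gives a passive two-terminal diode. For $n_L>n_R$, Eq. (5) gives $\mathcal J_L\ge cg(n_L-n_R)$. With the temperatures exchanged, it gives $|\mathcal J_L|\le C2^{-m}g$, because $I_2=0$. The ratio of the forward to the reverse current is therefore

$$\mathcal R\ge c\,2^m|n_L-n_R|. \tag{22}$$

One fixed diode thus has exponentially large rectification even at exponentially small biases such as $2^{-m/2}$.

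### D. Smallest possible rectifier

We next prove Theorem 2. Let $D=\ell^2d$ be the total dimension, and write $W=[\bar n-\delta,\bar n+\delta]$. Set $n_R=\bar n$ and $n_L=\bar n+x$.

The steady state solves $D^2-1$ linear equations whose coefficients are affine in $x$, together with ${\rm tr}\,\rho=1$. By Cramer's rule, the ground-state population $P(x)$ of M1 is a rational function of degree at most $D^2-1$.

Let $\phi(x)$ be the thermal ground-state population at $n=\bar n+x$. It is rational of degree $\ell-1$, and $\phi'\le-c_0<0$ on $[-\delta,\delta]$. For $0\le x\le\delta$, Eq. (4) requires

$$|P(x)-\phi(x)|\le\varepsilon,\qquad |P(-x)-\phi(0)|\le\varepsilon. \tag{23}$$

No rational function agrees exactly with both branches, so $\varepsilon>0$. Put $x_0=2\varepsilon/c_0$. We may assume $x_0<\delta$, since otherwise there is nothing to prove. The function

$$r(x)=\frac{P(x)-\phi(0)}{P(x)-\phi(x)}$$

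has degree at most $D^2+\ell-2\le(D+1)^2$. For $x_0\le x\le\delta$, Eq. (23) gives $|r(x)|\ge x/x_0$ and $|r(-x)|\le x_0/x$. Hence

$$\int_{x_0}^{\delta}\ln\left|\frac{r(x)}{r(-x)}\right|\frac{dx}{x}\ge\ln^2\frac{\delta}{x_0}. \tag{24}$$

Following Newman [16], we bound the same integral from above by factorizing $r$. A zero or pole at the origin contributes nothing. One at any other complex $z$ contributes at most

$$\int_0^\infty\ln\left|\frac{x+|z|}{x-|z|}\right|\frac{dx}{x}=\frac{\pi^2}{2}.$$

There are at most $2(D+1)^2$ zeros and poles in total. Thus $\ln(\delta/x_0)\le\pi(D+1)$, which gives

$$\varepsilon\ge\tfrac12c_0\delta\,e^{-\pi(\ell^2d+1)}. \tag{25}$$

This proves Theorem 2. ∎

### E. Rate-equation circuits

For Theorem 3, we keep the notation of the previous subsection. By the Markov chain tree theorem [19], each stationary probability is proportional to a sum, over spanning trees directed toward that state, of the product of the rates on the tree. Hence $P=Q_1(n_L)/Q(n_L)$, where both polynomials have nonnegative coefficients and degree at most $D-1$. Each coefficient of $Q_1$ is at most the corresponding coefficient of $Q$.

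Take a complex $n_L$ with $|\arg n_L|\le\pi/(2D)$. The phases of all monomials of $Q$ then lie within $\pi/4$ of a common direction. Therefore $|Q(n_L)|\ge Q(|n_L|)/\sqrt2$, while $|Q_1(n_L)|\le Q(|n_L|)$. This sector contains the disc $|x|\le\delta/D$, so $P$ is analytic and bounded by $\sqrt2$ on the disc.

On the real interval $|x|\le\delta/(2D)$, Cauchy's estimate shows that the Taylor polynomial of $P$ of degree $K$ has error at most $\sqrt2\,2^{-K}$. On the same interval, Eq. (23) gives

$$\big|P(x)+P(-x)-2\phi(0)-\phi'(0)|x|\big|\le2\varepsilon+C/D^2 .$$

With $K=\lceil2\log_2D\rceil$, a polynomial of degree at most $K$ therefore approximates $|x|$ there to within $C(\varepsilon+D^{-2})$. Bernstein's theorem [20] states that such a polynomial has error at least $c_B/K$ on $[-1,1]$, for an absolute constant $c_B>0$. Rescaling the interval gives

$$\varepsilon\ge\frac{c}{D\ln D}-\frac{C}{D^2}. \tag{26}$$

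This is the claimed lower bound for large $D$. Theorem 2 covers the finitely many remaining values.

For the upper bound, take core states $|0\rangle,\dots,|2K\rangle$ with $d=2K+1$, of which the odd ones are singly excited. For $0\le j<K$, couple $|2j\rangle\langle2j+1|$ to $L$ and $|2j+2\rangle\langle2j+1|$ to $R$. The stationary populations obey $p_{2K}/p_0=(q_L/q_R)^K$.

Now add the weak channels $\eta|2K\rangle\langle2K|a_1$ and $\eta|0\rangle\langle0|a_2$ to $L$. Add the same channels, with $a_1$ and $a_2$ exchanged, to $R$. The result is a passive rate-equation circuit. By Lemma 2 in Appendix A, as $\eta\to0$ the outputs converge uniformly on the window to a product of thermal states. M1 sees the bath occupation

$$\frac{p_{2K}n_L+p_0n_R}{p_{2K}+p_0},$$

and M2 sees the same expression with $p_0$ and $p_{2K}$ exchanged. Each differs from its ideal value by at most

$$|n_L-n_R|\,(q_{\rm cold}/q_{\rm hot})^K\le|n_L-n_R|\,e^{-cK|n_L-n_R|}\le C/K .$$

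A sufficiently small $\eta$ completes the proof. ∎

## III. Conclusion

We have shown that a full-wave heat rectifier can approach ideal operation over a whole temperature window without a drive or an auxiliary bath, and that it can do so while supplying a load. The smallest core with error $\varepsilon$ has $\Theta(\log(1/\varepsilon))$ levels, the dimension of $\log_2\ln(1/\varepsilon)+O(1)$ qubits. Rate-equation circuits need exponentially more levels. The gain arises because a coherent tunneling amplitude can respond to an arbitrarily small mean-field shift, whereas rate equations give only ratios of polynomials with nonnegative coefficients.

The construction establishes the optimal scaling and is not a proposal for present hardware. It uses $12m^2+2$ bath channels and hoppings controlled by the sensor. Its fastest rate exceeds the rated load by a power of $1/\varepsilon$ that we have not optimized. The constants in the exponents $2^{-d/39}$ and $e^{-\pi\ell^2d}$ are far apart, and the best constant remains open. The lower bounds concern time-independent circuits that sample the input baths at one frequency, and it would be interesting to know whether periodic driving or several frequencies can evade them.

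## Appendix A: Validity of the effective master equation

We use two standard tools, the Dirichlet form of a generator with detailed balance [21] and adiabatic elimination [22]. We prove both in the quantitative form needed here. The Hilbert–Schmidt norm is written $\|\cdot\|_2$.

### Relaxation

**Lemma 1.** Let $\tau$ be a state with smallest eigenvalue $\tau_{\min}>0$, and let

$$\mathcal G=-i[H',\,\cdot\,]+\sum_j\big(\mathcal M[A_j]+q_j\mathcal M[A_j^\dagger]\big),$$

where $[H',\tau]=0$, $\tau A_j^\dagger=q_jA_j^\dagger\tau$, and $0<q_{\min}\le q_j\le1$. Suppose that, for some $\lambda>0$ and all operators $O$,

$$\sum_j\big(\|[A_j,O]\|_2^2+\|[A_j^\dagger,O]\|_2^2\big)\ge\lambda\min_{z\in\mathbb C}\|O-z\|_2^2. \tag{A1}$$

Then $\tau$ is the unique steady state, and $\|\mathcal G^{-1}\|\le2/(\lambda q_{\min}\tau_{\min}^{3/2})$.

*Proof.* Moving $\tau$ to the right gives $\mathcal G[O\tau]=(-i[H',O]+\mathcal D^\dagger[O])\tau$, where $\mathcal D^\dagger$ is the dissipator in the Heisenberg picture. In particular, $\mathcal G[\tau]=0$. With $|B|^2=B^\dagger B$, direct expansion gives

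$$\mathcal D^\dagger[O^\dagger O]-\mathcal D^\dagger[O^\dagger]O-O^\dagger\mathcal D^\dagger[O]=\sum_j\big(|[A_j,O]|^2+q_j|[A_j^\dagger,O]|^2\big).$$

Take the expectation value in $\tau$. The first term vanishes. The commutator with $H'$ contributes a purely imaginary number to ${\rm tr}(O^\dagger\mathcal G[O\tau])$, so

$$-2\,{\rm Re}\,{\rm tr}(O^\dagger\mathcal G[O\tau])=\sum_j{\rm tr}\,\tau\big(|[A_j,O]|^2+q_j|[A_j^\dagger,O]|^2\big).$$

Let $Y=O\tau$ be traceless and put $s^2={\rm tr}(\tau O^\dagger O)$. Then $s\le\|O-z\|_2$ for every $z$, and $\|O\|_2\le s/\sqrt{\tau_{\min}}$. It follows that

$$\lambda q_{\min}\tau_{\min}s^2\le2s\,\|\mathcal G[Y]\|/\sqrt{\tau_{\min}}.$$

The Cauchy–Schwarz inequality gives $\|Y\|\le s$, which proves the bound. ∎

For the outputs, only multiples of the identity commute with all of $a_1,a_1^\dagger,a_2,a_2^\dagger$. Hence Eq. (A1) holds with $\lambda$ equal to $c$ times the smaller of the two damping rates. This gives the bounds used in Sec. II B, whatever the size of $H_{\rm LS}$.

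For the valve with $X$ replaced by $\xi$ and $\eta=0$, take $\tau=\rho_V$. We have

$$\big\|[\,|k\rangle\langle s|,O]\big\|_2^2=|O_{ss}-O_{kk}|^2+\sum_{j\ne s}|O_{sj}|^2+\sum_{j\ne k}|O_{jk}|^2 .$$

Let $S$ be the sum of these expressions over all channels and their adjoints. Every matrix element of $O-O_{11}$ is at most $2\sqrt S$ in modulus. Thus Eq. (A1) holds with $\lambda=\gamma/(26m)^2$, and the inverse of the valve generator has norm at most $2^{Cm}$. The same argument bounds the inverse of the sensor generator at $\Lambda=1$ by $C$.

Extending a superoperator by the identity on a system of dimension $D'$ increases its norm by at most a factor $D'^2$. Such factors are absorbed in $2^{Cm}$ below.

### Elimination of a fast subsystem

**Lemma 2.** Let $\mathcal L=\mathcal F+\eta\mathcal V+\eta^2\mathcal S$, where $\mathcal F$, $\mathcal V$, and $\mathcal S$ are Lindblad generators on a bipartite system. Suppose $\mathcal F$ acts only on the factor $f$, where it has the unique steady state $\rho_f$. Suppose also that ${\rm tr}_f\mathcal V[\rho_f\otimes\mu]=0$ for all $\mu$. Define

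$$\mathcal K[\mu]={\rm tr}_f(\mathcal S-\mathcal V\mathcal F^{-1}\mathcal V)[\rho_f\otimes\mu],$$

where $\mathcal F^{-1}$ acts on operators annihilated by ${\rm tr}_f$. Assume that $\|\mathcal F^{-1}\|$, $\|\mathcal V\|$, $\|\mathcal S\|$, and $\|\mathcal K^{-1}\|$ are at most $\Omega$, with $\Omega\ge2$. Let $\mu_0$ be the null vector of $\mathcal K$ with unit trace.

There is an absolute constant $C_0$ such that, for $0<\eta\le\Omega^{-C_0}$, we have $\|\mathcal L^{-1}\|\le\Omega^{C_0}\eta^{-2}$. The steady state $\rho$ is then unique, and with $\mu={\rm tr}_f\rho$,

$$\|\mu-\mu_0\|\le\Omega^{C_0}\eta,\qquad \big\|\rho-(1-\eta\mathcal F^{-1}\mathcal V)[\rho_f\otimes\mu]\big\|\le\Omega^{C_0}\eta^2. \tag{A2}$$

*Proof.* All implied constants below are fixed powers of $\Omega$. Let $\mathcal L[Y]=U$, and write $Y=\rho_f\otimes\mu+Y'$ with $\mu={\rm tr}_fY$. Applying the projector $\mathcal Q=1-\rho_f\otimes{\rm tr}_f$ gives

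$$\mathcal F[Y']+\eta\mathcal V[\rho_f\otimes\mu]+\eta\mathcal Q\mathcal V[Y']+\eta^2\mathcal Q\mathcal S[Y]=\mathcal Q[U].$$

For small $\eta$, a Neumann series solves this as

$$Y'=-\eta\mathcal F^{-1}\mathcal V[\rho_f\otimes\mu]+O(\eta^2\|\mu\|+\|U\|).$$

Inserting the solution into the partial trace of $\mathcal L[Y]=U$ gives

$$\mathcal K[\mu]=O(\eta\|\mu\|+\eta^{-2}\|U\|).$$

If $Y$ is traceless, then $\|\mu\|\le\Omega\|\mathcal K[\mu]\|$. For small $\eta$ this yields $\|Y\|=O(\eta^{-2}\|U\|)$, which is the bound on $\mathcal L^{-1}$. If $Y$ is the steady state, then $U=0$ and $\|\mu\|=1$. Since $\mu-\mu_0$ is traceless, the last two displays give Eq. (A2). ∎

### Valve

First omit the sensor and replace $X$ by $\xi$. Take $\mathcal F$ to be the valve generator, $\mathcal V=-i[\sum_\nu V_\nu,\,\cdot\,]$, and $\mathcal S=\eta^{-2}\mathcal L_{\rm load}$. By Eq. (17), $\|\mathcal S\|\le2^m\kappa_0$. For Hermitian $\mu$, Eq. (10) gives

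$$\mathcal V[\rho_V\otimes\mu]=-ip\sum_\nu B_\nu^\dagger\otimes(a_i\mu-q_\alpha\mu a_i)+{\rm h.c.},$$

whose partial trace vanishes. For any vector $|\psi\rangle$ in arm $\nu$, the gain terms of the dissipators annihilate $|\psi\rangle\langle k|$. Hence

$$\mathcal F\big[|\psi\rangle\langle k|\big]=-\big[\Gamma_\alpha+i(h_\nu-E_k)\big]|\psi\rangle\langle k| .$$

Let $R_{\nu k}=[\Gamma_\alpha+i(h_\nu-E_k)]^{-1}$ and $\zeta_\nu=\sum_kE_k^2\langle b_w|R_{\nu k}|b_w\rangle$. Different arms are orthogonal, as are different $|k\rangle$, so no cross terms survive the partial trace:

$$-{\rm tr}_f\mathcal V\mathcal F^{-1}\mathcal V[\rho_V\otimes\mu]=-p\sum_\nu\zeta_\nu\,[a_i^\dagger,\,a_i\mu-q_\alpha\mu a_i]+{\rm h.c.} \tag{A3}$$

Expanding the commutators gives Eq. (11), with

$$\kappa_\nu=2p\,{\rm Re}\,\zeta_\nu,\qquad H_{\rm LS}=p\sum_\nu{\rm Im}\,\zeta_\nu\,(a_i^\dagger a_i-q_\alpha a_ia_i^\dagger).$$

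Equation (12) follows from $R_{\nu k}+R_{\nu k}^\dagger=2\Gamma_\alpha R_{\nu k}^\dagger R_{\nu k}$.

In both cases of Sec. II B, Lemma 2 applies with $\Omega=2^{Cm}$, where $C$ is independent of $C_2$. The output state therefore differs from $\mu_0$ by at most $2^{Cm}\eta$. Inserting the second estimate of Eq. (A2) into the definition of the arm current gives

$$\mathcal J_\nu=\eta^2\kappa_\nu\,{\rm tr}(a_i^\dagger a_i\mathcal T_\nu[\mu])+O(2^{Cm}\eta^3).$$

We choose $C_2$ so that $2^{Cm}\eta\le\min(2^{-m-1},\kappa_0)$. Then Eq. (19) holds for the circuit without the sensor, with $2^{-m-1}$ in its first inequality. Lemma 2 also bounds the inverse of this circuit's generator by $2^{Cm}$, with a larger $C$.

### Sensor

Now apply Lemma 2 to the full generator divided by $\Lambda$. Take $\mathcal F$ to be the sensor generator at unit rate, $\mathcal V=0$, and $\mathcal S$ to be all remaining terms of the full generator. The small parameter is $\Lambda^{-1/2}$.

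Averaging over the sensor replaces $X$ by $\xi$, so the effective generator is exactly that of the circuit just treated. The full steady state is therefore unique. Its restriction to the valve and the outputs differs from the previous steady state by at most $2^{Cm}\Lambda^{-1/2}$, with $C$ independent of $C_3$. Both $\mu_{\rm ss}$ and $\mathcal J_\nu$ are linear functions of this restriction, with norms at most $2^{Cm}$. A sufficiently large $C_3$ thus gives Eq. (19). All these estimates are uniform in the temperatures and loads considered, so one circuit serves for all of them.

## Appendix B: Convergence of the tunneling rates

We prove Eq. (13), writing $\Gamma=\Gamma_\alpha$. For the stated values of $y$, the distance from $E_k$ to the spectrum of $yZ$ is at least $2^{-m-1}$. The barrier resolvents

$$G=(yZ-E_k-i\Gamma)^{-1},\qquad G_0=(yZ-E_k)^{-1}$$

therefore have operator norm at most $2^{m+1}$, and they differ by at most $4^{m+1}\Gamma$.

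Write $|\psi_k\rangle=\sum_j\psi^{(j)}|r_j\rangle+|\chi\rangle$, with $|\chi\rangle$ supported on the barrier. The equation defining $|\psi_k\rangle$ is equivalent to

$$\psi^{(j)}=-\frac{v\langle b_1|\chi\rangle}{E_j-E_k-i\Gamma},\qquad |\chi\rangle=G|b_w\rangle+\Sigma\,\langle b_1|\chi\rangle\,G|b_1\rangle,$$

where

$$\Sigma=\sum_j\frac{v^2}{E_j-E_k-i\Gamma},\qquad |\Sigma|\le\frac{mv^2}{\Gamma}\le2m\sqrt v .$$

Once $2^{m+3}m\sqrt v\le1$, the length of $|\chi\rangle$ is at most $2^{m+2}$, and

$$\langle b_1|\chi\rangle=\langle b_1|G_0|b_w\rangle+O(2^{Cm}\sqrt v).$$

The resonant component satisfies $(\Gamma/v)|\psi^{(k)}|=|\langle b_1|\chi\rangle|$. It therefore contributes $f_k+O(2^{Cm}\sqrt v)$ to $t_k$.

Since $|E_j-E_k|\ge2^{2-m}$ for $j\ne k$, all other components of $|\psi_k\rangle$ have total squared length at most $2^{Cm}$. They enter $t_k$ with the factor $(E_k\Gamma/v)^2\le Cv$. This proves Eq. (13). ∎
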